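# Joint Estimation of Spin Rotations at the Heisenberg Limit over All Angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entanglement can improve the precision of several parameters at once. With a spin-1 condensate, Cao *et al.* estimated two noncommuting rotation phases 3.3 to 6.3 dB beyond the classical limit, for phases up to $0.05\pi$. Here we prove that their linear readout, preceded by a known random pulse, can reach the ultimate quantum limit at all angles. With ideal counting and $\nu\gg\ln N$ shots of an $N$-atom Dicke state, the worst-case mean squared error is $[1+o(1)]/[\nu N(N+1)]$, a gain of $(N+1)/2$. No feedback, entangling measurement or prior knowledge of the rotation is needed. The method extends to all three rotation angles, again with the optimal constant, and it gives Heisenberg scaling in the total atom number. With atom loss and counting noise, one image of a spin-nematic squeezed state asymptotically attains the loss-limited quantum bound for rotations up to $35^\circ$.

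---

Entangled atoms allow phase estimation beyond the standard quantum limit (SQL) [1], and experiments have begun to extend this advantage to several parameters [2,3]. Cao *et al.* [3] used spin-nematic squeezing in a Bose-Einstein condensate (BEC) to sense rotations about two orthogonal axes simultaneously. Later theory has treated two commuting phases in the same system [4] and the compatibility of rotations sensed by twisted states [5].

The local bounds for noncommuting rotations are known. For two phases the optimal probe is a Dicke state [6], and the three-phase bound is given in Ref. [7]. Path symmetry [8] and, more generally, antiunitary symmetry [9] allow a fixed measurement to extract the full quantum Fisher information. These results concern a fixed probe size and arbitrarily many repetitions. They do not bound the cost of finding the correct interference fringe, and local precision can differ greatly from global precision [10].

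Known protocols with global Heisenberg scaling for directions, frames, vector fields and unitaries, with each particle rotated once, use entangling measurements [11–13]. Such measurements are difficult in a large condensate.

Here we show that measuring the atoms individually, with all settings chosen in advance, attains the local bounds globally and uniformly in $N$. We also find that joint estimation removes the fringe ambiguity, so that a single probe state suffices. All results are analytical, and their proofs are in the Supplemental Material (SM). Below, $c$ and $C$ are positive constants whose values may change between occurrences.

We consider a single-mode $F=1$ BEC with $L_z=0$. Up to a constant, its Hamiltonian is

$$H=\frac{c_2}{2N}\mathbf L^2-qN_0,\qquad c_2<0. \tag{1}$$

Call a state *real* if its coefficients are real in the Fock basis of the Cartesian modes $\mathbf a=(a_x,a_y,a_z)$. Every $L_z=0$ eigenstate of $H$ is real up to a global phase. At $q=0$ the ground state is the Dicke state $|l=N,m=0\rangle$, which has been prepared approximately with more than $10^4$ atoms [14].

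After the rotation $e^{-i(\varphi_1L_x+\varphi_2L_y)}$, an $L_z=0$ probe depends only on the image $\mathbf u$ of the $z$ axis. The states for $\pm\mathbf u$ coincide, so the largest unambiguous range is $\alpha=(\varphi_1^2+\varphi_2^2)^{1/2}<\pi/2$. We measure errors by the angle $d(\hat{\mathbf u},\mathbf u)=\arccos|\hat{\mathbf u}\cdot\mathbf u|$ and define

$$\Delta_2^2=\sup_{\mathbf u}\ \mathbb E\,d(\hat{\mathbf u},\mathbf u)^2 .$$

This includes bias and misidentified fringes. For small errors, $d^2$ agrees with $\delta\varphi_1^2+\delta\varphi_2^2$ to within 2% over the range of Ref. [3]. The SQL for $\nu$ shots is $1/(2\nu N)$.

The microwave sequence of Ref. [3] produces the counts $\mathbf n=(n_1,\dots,n_4)$ of four modes,

$$b_k=\mathbf e_k\cdot\mathbf a+\gamma_kv,\qquad \mathbf e_{1,2}=\frac{\mathbf z}{2}\pm\frac{\mathbf x}{\sqrt2},\qquad \mathbf e_{3,4}=\frac{\mathbf z}{2}\pm\frac{\mathbf y}{\sqrt2}. \tag{2}$$

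Here $v$ is an empty auxiliary mode and $\gamma=(1,1,-1,-1)/2$. Reference [3] applies error propagation to $n_1-n_2$ and $n_3-n_4$. Vacuum noise limits the resulting gain to $2/\sin^2\alpha$, for every $N$, every $L_z=0$ probe and $\alpha\le\pi/4$. This is about 16 dB at the corners of the reported range.

We keep the readout and change how the counts are used. Before each readout we apply a known rotation $G$, drawn uniformly from SO(3), and we record $(G,\mathbf n)$. The unknown rotation is the same in every shot.

Take any real $L_z=0$ probe with $\langle\mathbf L^2\rangle>0$, and let $K=\langle L_x^4\rangle^{1/2}/\langle L_x^2\rangle$. For $\nu\ge C\ln(2N)$ shots, the estimator constructed in the SM satisfies

$$\Delta_2^2\le\frac{1}{\nu\langle\mathbf L^2\rangle}\left[1+C\left(\frac{\ln\nu}{\nu^{1/5}}+\frac{\ln N}{\nu}\right)\right], \tag{3}$$

where $C$ depends only on an upper bound for $K$. The prefactor is the quantum Cramér-Rao bound of the probe. The Dicke state has $K\le\sqrt2$ and $\langle\mathbf L^2\rangle=N(N+1)$. Its gain therefore tends to $(N+1)/2$ at all angles, an ideal value of 41 dB for $N=26\,000$.

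Two facts lead to Eq. (3). First, after averaging over $G$, little Fisher information is carried by rare outcomes near nodes of the wave function. Second, the fringes cannot repeat. If an axis at angle $\theta$ from $\mathbf u$ gave nearly the same statistics as $\mathbf u$, then by symmetry the whole circle at that angle would too. Neighboring axes on that circle would be indistinguishable, contradicting the local sensitivity. This argument has no single-phase counterpart.

The logarithmic number of shots is necessary for this probe and readout. With $\nu$ copies of the Dicke state, every estimator obeys

$$\Delta_2^2\ge c\,16^{-\nu}/N, \tag{4}$$

so $\Delta_2=O(1/N)$ requires $\nu\ge\log_{16}N-C$.

Adding smaller condensates removes the logarithmic cost in atoms, as it does in nonadaptive single-phase estimation [15]. Using four probe orientations also gives the third rotation angle. Let $\Delta_3^2$ be the mean squared angle of $\hat RR^{-1}$, maximized over all $R\in\mathrm{SO}(3)$.

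Our main result holds for $\kappa=2$ or $3$ phases, every $N\ge1$ and every $\nu\ge C$. A fixed schedule of Dicke states, with at most $N$ atoms each and at most $\nu N$ atoms in total, achieves

$$\boxed{\ \Delta_\kappa^2\le\frac{\kappa^2}{4\nu N(N+1)}\left[1+C\frac{\ln\nu}{\nu^{1/5}}\right]\ } \tag{5}$$

with an absolute constant $C$.

Conversely, suppose that $\nu N$ spin-1 atoms are prepared in mutually unentangled groups of at most $N$, and that each atom is rotated once. Then every strategy obeys

$$\Delta_\kappa^2\ge\frac{\kappa^2}{4\nu N(N+1)}\left[1-\frac{C}{N\sqrt\nu}\right]. \tag{6}$$

This allows ancillas, and either a joint measurement of all groups or feedback between them. The leading constant in Eq. (5) is thus optimal.

Fixing $\nu$ in Eq. (5) gives $\Delta_\kappa\le C/N_{\rm tot}$, where $N_{\rm tot}$ counts every atom used. Only $O(\ln N_{\rm tot})$ condensates are needed. By Eq. (6) with $\nu=1$, even a fully entangled strategy cannot improve on this scaling.

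These results assume lossless counting of single atoms. For noisy data, the original sequence can be used without the random pulse. From the recorded counts $y_k$ of one image, form

$$\hat{\mathbf u}\propto\sum_{k=1}^4\mathbf e_k\sqrt{\max(y_k,0)}. \tag{7}$$

We model the spin-nematic squeezed state as a coherent pump with a two-mode squeezed vacuum. Its mean atom number is $N$ and its squeezing is $e^{2r}=N^{1/3}$. Each atom survives with probability $\eta\ge\eta_0>0$, and each count has independent Gaussian noise of standard deviation $\sigma\le\sqrt N$. Uniformly for $\alpha\le\alpha_0<\arctan(1/\sqrt2)\approx35.3^\circ$,

$$\left[\mathbb E\,d(\hat{\mathbf u},\mathbf u)^2\right]^{1/2}\le\sqrt{\frac{1-\eta}{2\eta N}}+C\left(N^{-2/3}+\frac\sigma N\right), \tag{8}$$

where $C$ depends only on $\alpha_0$ and $\eta_0$.

Asymptotically, no probe or measurement can beat the first term. Equation (7) is therefore optimal whenever $1-\eta\gg N^{-1/3}+\sigma^2/N$. Without noise, its gain grows at least as $N^{1/3}$ across the whole cone, whereas the gain from population differences stays bounded. The exponent $2/3$ is familiar from single-phase squeezed clocks [16]. We do not prove that it is optimal for one lossless image.

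In conclusion, linear pulses and atom counting suffice to estimate two or three noncommuting rotation phases at the quantum limit over all angles. We have not optimized the constants in the correction terms. Our noise model also omits the microwave crosstalk and pump phase noise that limited Ref. [3], and these must be reduced before the larger gains can be observed.

---

# Supplemental Material

## I. Real states in a spin-1 BEC

### A. Cartesian modes and probe states

With $a_{S,A}=(a_1\pm a_{-1})/\sqrt2$, define $a_x=-a_A$, $a_y=-ia_S$ and $a_z=a_0$. Then

$$L_j=-i\epsilon_{jkl}a_k^\dagger a_l,\qquad Q_{xz}=-(a_x^\dagger a_z+\mathrm{h.c.}),\qquad Q_{yz}=-(a_y^\dagger a_z+\mathrm{h.c.}).$$

A spin rotation $U(R)$ acts on these modes by the real matrix $R$.

The $L_z=0$ sector is spanned by the real vectors $(a_x^{\dagger2}+a_y^{\dagger2})^j(a_z^\dagger)^{N-2j}|0\rangle$. In this basis, once normalized, $H$ is real and tridiagonal with nonzero off-diagonal entries. Its eigenvectors are therefore nondegenerate and real.

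For a state $\psi$ in this sector, write $\psi_{\mathbf u}=U(R)\psi$ with $R\mathbf z=\mathbf u$. The basis above shows that $\psi_{-\mathbf u}=(-1)^N\psi_{\mathbf u}$. Axial symmetry gives

$$\lambda^2:=\langle L_x^2\rangle=\langle L_y^2\rangle=\langle\mathbf L^2\rangle/2,\qquad\langle L_xL_y+L_yL_x\rangle=0.$$

Always $\lambda\le N$ and $K\ge1$. For the Dicke state, $\langle L_x^4\rangle\le N^2\lambda^2\le2\lambda^4$, so $K\le\sqrt2$.

### B. The four-port readout

The sequence of Ref. [3] splits the pump into $(a_z\pm v)/\sqrt2$. It mixes one half with $a_A$, and the other half with $a_S$ at a relative phase $\pi/2$. Up to output phases and labels, this is Eq. (2). The transformation is real and orthogonal, with

$$\sum_k\mathbf e_k\mathbf e_k^T=I,\qquad\sum_k\gamma_k\mathbf e_k=0.$$

We denote the corresponding isometry on states by $V$.

### C. Limit on population differences

Equation (2) gives $\sqrt2(n_1-n_2)=-Q_{xz}+v^\dagger a_x+a_x^\dagger v$. Its variance is $(\Delta Q_{xz})^2+\langle a_x^\dagger a_x\rangle$, and the same holds for $y$.

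Let $f$ be the fraction of probe atoms in $m_F=0$. For $\alpha\le\pi/4$, the rotated probe has

$$\langle a_x^\dagger a_x+a_y^\dagger a_y\rangle=N\left[f\sin^2\alpha+(1-f)\left(1-\tfrac12\sin^2\alpha\right)\right]\ge N\sin^2\alpha .$$

Each slope $\partial\langle Q\rangle/\partial\varphi_i$ comes from a commutator of two one-body operators of single-atom norm at most 1. Its magnitude is at most $2N$. Error propagation thus gives $(\Delta\varphi_1)^2+(\Delta\varphi_2)^2\ge\sin^2\alpha/(4N)$, and the gain is at most $2/\sin^2\alpha$.

## II. Statistics of the simultaneous measurement

In this section constants depend only on an upper bound for $K$. Integrals run over $(G,\mathbf n)$, with normalized Haar measure for $G$ and a sum over $\mathbf n$. The corresponding $L^2$ norm is $\|\cdot\|$. One shot has density $p_{\mathbf u}=A_{\mathbf u}^2$, where

$$A_{\mathbf u}(G,\mathbf n)=\langle\mathbf n|VU(G)|\psi_{\mathbf u}\rangle$$

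is real.

### A. Information near the nodes

Fix $\mathbf u$. For a two-component vector $\mathbf t\perp\mathbf u$, let $\mathbf u(\mathbf t)$ be the point reached by moving through the angle $|\mathbf t|/\lambda$ along the great circle in direction $\mathbf t$. Put $A=A_{\mathbf u}$ and $\mathbf B=\nabla_{\mathbf t}A_{\mathbf u(\mathbf t)}|_{\mathbf t=0}$.

Along any such great circle, the first and second derivatives of the amplitude have norms $1$ and $K$. Also $\int B_iB_j=\delta_{ij}$. Taylor's theorem gives

$$\|A_{\mathbf u(\mathbf t)}-A\|\le|\mathbf t|,\qquad\int\left|p_{\mathbf u(\mathbf t)}-A^2-2A\,\mathbf t\cdot\mathbf B\right|\le2K|\mathbf t|^2. \tag{S1}$$

Let primes denote derivatives along one of these circles. We claim that for every $\epsilon>0$,

$$\int_{|A|\le\epsilon|A'|}A'^2\le8K\epsilon. \tag{S2}$$

To prove this, define $\Phi(x,y)=\epsilon y^2\arctan[x/(\epsilon y)]$, with $\Phi(x,0)=0$. It is continuously differentiable, with

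$$\partial_x\Phi=\frac{\epsilon^2y^3}{x^2+\epsilon^2y^2},\qquad|\partial_y\Phi|\le\left(\pi+\tfrac12\right)\epsilon|y|.$$

Moving along the circle multiplies $G$ on the right by a rotation. By Haar invariance, $\int\Phi(A,A')$ is constant along the circle. Differentiating it gives

$$\int\frac{\epsilon^2A'^4}{A^2+\epsilon^2A'^2}\le\left(\pi+\tfrac12\right)\epsilon\int|A'A''|\le\left(\pi+\tfrac12\right)K\epsilon .$$

The left integrand is at least $A'^2/2$ where $|A|\le\epsilon|A'|$, which proves Eq. (S2).

At each point, one component of $\mathbf B$ has $B_i^2\ge|\mathbf B|^2/2$. Applying Eq. (S2) to both components therefore gives

$$\int_{|A|\le\epsilon|\mathbf B|}|\mathbf B|^2\le C\epsilon. \tag{S3}$$

### B. Absence of fringe ambiguity

By Haar invariance, the total variation distance $\frac12\int|p_{\mathbf u}-p_{\mathbf u'}|$ depends only on $\theta=d(\mathbf u,\mathbf u')$. Call it $D(\theta)$. We show that, for a constant $c_0>0$,

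$$c_0\min(1,\lambda\theta)\le D(\theta)\le\lambda\theta,\qquad0\le\theta\le\pi/2. \tag{S4}$$

The upper bound follows from Eq. (S1) and the Cauchy-Schwarz inequality.

For the lower bound, Eq. (S2) with $\epsilon=1/(16K)$ gives $\int|AA'|\ge\epsilon(1-8K\epsilon)=1/(32K)$. Equation (S1) then yields

$$D(t/\lambda)\ge\frac{t}{32K}-Kt^2\ge\frac{t}{64K}\qquad\text{for }t\le t_0:=\frac1{64K^2}.$$

Now let $\theta>t_0/\lambda$. The circle of angular radius $\theta$ about $\mathbf u$ contains two points separated by $t_0/\lambda$. The triangle inequality gives $D(t_0/\lambda)\le2D(\theta)$. Hence Eq. (S4) holds with $c_0=t_0/(128K)$.

### C. Locating the axis

Suppose that $\mathbf u$ lies in a known ball of radius $\rho$, and let $0<\tau\le1$. From $m$ shots we construct a point $\tilde{\mathbf u}$ of that ball with

$$\Pr\left[d(\tilde{\mathbf u},\mathbf u)>\tau/\lambda\right]\le C(1+\lambda\rho/\tau)^4e^{-cm\tau^2}. \tag{S5}$$

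We use the minimum-distance method of Yatracos [17]. Put $h=c_0\tau/6$. Choose an $(h/\lambda)$-net $\mathcal N$ in the ball, with $|\mathcal N|\le C(1+\lambda\rho/\tau)^2$. Consider the events $\{p_{\mathbf w}>p_{\mathbf w'}\}$ for $\mathbf w,\mathbf w'\in\mathcal N$.

Define the *discrepancy* of an axis as the largest difference, over these events, between its predicted probability and the observed frequency. Let $\tilde{\mathbf u}$ be the net point of least discrepancy.

By Hoeffding's inequality, the true axis has discrepancy at most $h$, except with probability at most $2|\mathcal N|^2e^{-2mh^2}$. In that case the net point $\mathbf w$ nearest to $\mathbf u$ has discrepancy at most $2h$, and so does $\tilde{\mathbf u}$.

One of the events attains the total variation distance between $p_{\tilde{\mathbf u}}$ and $p_{\mathbf w}$, so this distance is at most $4h$. The distance from $p_{\tilde{\mathbf u}}$ to $p_{\mathbf u}$ is then at most $5h<c_0\tau$. Equation (S4) now gives Eq. (S5).

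## III. Analysis of the estimation error

Each stage below uses fresh shots. The stages organize the data analysis only, and no experimental setting depends on an outcome.

### A. A single probe state

Put $\tau=\nu^{-2/5}$. The estimator has three stages.

1. Apply Eq. (S5) to the whole space, with accuracy $1/\lambda$. With $\lceil C\ln(\nu N)\rceil$ shots, the failure probability is at most $(\nu N)^{-2}$.
2. Apply it to the resulting ball of radius $1/\lambda$, with accuracy $\tau/\lambda$. With $\lceil C\nu^{4/5}\ln\nu\rceil$ shots, the failure probability is at most $\nu^{-2}$. Call the result $\tilde{\mathbf u}$.
3. Use the remaining $m$ shots for a truncated version of Le Cam's one-step correction [18].

For stage 3, evaluate $A$ and $\mathbf B$ at $\tilde{\mathbf u}$. Define

$$\mathbf s=\frac{\mathbf B}{2A}\quad\text{on }Z=\{|A|>\sqrt\tau\,|\mathbf B|\},\qquad\mathbf s=0\quad\text{elsewhere}.$$

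Then $|\mathbf s|\le1/(2\sqrt\tau)$. Let $\hat{\mathbf t}$ be the sample mean of $\mathbf s$, projected onto the disk of radius $\tau$. The final estimate is $\hat{\mathbf u}=\tilde{\mathbf u}(\hat{\mathbf t})$.

Suppose that stages 1 and 2 succeed, so that $\pm\mathbf u=\tilde{\mathbf u}(\mathbf t)$ with $|\mathbf t|\le\tau$. Multiplying $G$ on the right by a $\pi$ rotation about $\tilde{\mathbf u}$ preserves $A$ and reverses $\mathbf B$. Hence $\int\mathbf sA^2=0$. Equations (S1) and (S3) give

$$\mathbb E\,\mathbf s=\left(\int_Z\mathbf B\mathbf B^T\right)\mathbf t+O(\tau^{3/2})=\mathbf t+O(\tau^{3/2}).$$

The second moment satisfies

$$\left(\mathbb E|\mathbf s|^2\right)^{1/2}=\|\mathbf sA_{\tilde{\mathbf u}(\mathbf t)}\|\le\|\mathbf sA\|+\frac{\tau}{2\sqrt\tau}\le\frac1{\sqrt2}+\frac{\sqrt\tau}2 .$$

Projection onto the disk does not increase the error, and the map $\mathbf t\mapsto\tilde{\mathbf u}(\mathbf t)$ is $(1/\lambda)$-Lipschitz. Conditional on success,

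$$\mathbb E\,d^2\le\frac{1+C\sqrt\tau}{2m\lambda^2}+\frac{C\tau^3}{\lambda^2},\qquad d\le\frac{2\tau}\lambda. \tag{S6}$$

If stage 1 fails, then $d\le\pi/2$. If only stage 2 fails, then $d\le3/\lambda$. Together these cases add at most $C/(\nu\lambda)^2$ to $\mathbb E\,d^2$.

Finally, $\sqrt\tau=\nu\tau^3=\nu^{-1/5}$ and $\nu-m\le C(\nu^{4/5}\ln\nu+\ln N)$. The assumption $\nu\ge C\ln(2N)$ ensures $m\ge\nu/2$. Since $2\lambda^2=\langle\mathbf L^2\rangle$, this proves Eq. (3).

### B. Condensates of several sizes

We now use Dicke states and replace stage 1. Define $g_0=1$ and $g_{j+1}=2g_j^2$. Let $J$ be the largest index with $g_J\le N$. Level $j$ uses condensates of $\lfloor N/g_j\rfloor$ atoms, for which $N/(3g_j)\le\lambda_j\le N/g_j$.

Process the levels in the order $j=J,\dots,0$. Level $j$ applies Eq. (S5) with accuracy $1/\lambda_j$. It searches the ball of radius $1/\lambda_{j+1}$ about the preceding estimate, or the whole space if $j=J$.

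In both cases $\lambda_j\rho\le Cg_j$; for $j=J$ this uses $N<g_{J+1}$. Thus $\lceil C\ln(\nu g_j)\rceil$ shots give a failure probability of at most $\nu^{-2}g_j^{-5}$, conditional on earlier success.

Every later estimate stays in its search ball, and the radii sum geometrically. If the first failure occurs at level $j$, the final error is therefore at most $Cg_{j+1}/N=2Cg_j^2/N$. These failures add at most

$$C\sum_j\nu^{-2}g_j^{-5}\,\frac{g_j^4}{N^2}\le\frac{C}{\nu^2N^2}$$

to the mean squared error. The number of atoms used by all levels is at most

$$C\sum_j\frac N{g_j}\ln(\nu g_j)\le CN\ln\nu.$$

At least $\nu-C\ln\nu$ full-size shots remain for stages 2 and 3. Equation (S6) now gives Eq. (5) for $\kappa=2$.

Since $\sum_j\ln g_j\le2\ln N$, the total number of shots is $O(\ln N)$ at fixed $\nu$.

### C. Three phases

Prepare probes along each of the four axes $\mathbf e_k/|\mathbf e_k|$. Apply Sec. III B to each axis with a budget of $\lfloor\nu/4\rfloor N$ atoms. This gives independent estimates $\hat{\mathbf u}_k$ of the lines through $\mathbf u_k=R\mathbf e_k/|\mathbf e_k|$.

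We first remove their bias. For each axis, draw an independent uniform rotation $W$, replace every recorded $G$ by $GW^{-1}$, run the estimator, and rotate its output by $W^{-1}$. The modified data have the distribution belonging to $W\mathbf u_k$, so all error bounds persist.

The error distribution is now symmetric about $\mathbf u_k$. The tangent error vectors $\boldsymbol\varepsilon_k$, of length $d(\hat{\mathbf u}_k,\mathbf u_k)$, therefore have mean zero. Equation (S6) and the failure bounds give

$$\mathbb E|\boldsymbol\varepsilon_k|^2\le\frac{4(1+C\nu^{-1/5}\ln\nu)}{\nu N(N+1)},\qquad\mathbb E|\boldsymbol\varepsilon_k|^4\le\frac{C\tau^2}{\nu N^2}. \tag{S7}$$

The four lines determine $R$. Indeed, no two $\mathbf e_k$ are orthogonal, so a rotation fixing all four lines multiplies every $\mathbf e_k$ by the same sign. It is then the identity. Moreover,

$$\sum_k|\boldsymbol\omega\times\mathbf u_k|^2=\tfrac83|\boldsymbol\omega|^2.$$

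The map from $R$ to the four lines is thus a smooth embedding of a compact manifold.

Let $\hat R$ minimize the sum of squared angles to the four estimated lines. This is the nearest-point projection onto the embedded manifold. Linearizing it shows that $\hat RR^{-1}$ has rotation vector

$$\boldsymbol\omega=\frac38\sum_k\mathbf u_k\times\boldsymbol\varepsilon_k+O\Big(\sum_k|\boldsymbol\varepsilon_k|^2\Big).$$

The remainder bound extends to large errors because all quantities are bounded.

The linear term has mean square $\frac9{64}\sum_k\mathbb E|\boldsymbol\varepsilon_k|^2$. By Eq. (S7), the remainder changes the bound on the root mean square by a relative amount $O(\tau)$. This proves Eq. (5) for $\kappa=3$.

### D. Number of shots required by the Dicke state

Define the overlap $\Omega(\mathbf u,\mathbf u')=\int|A_{\mathbf u}A_{\mathbf u'}|$. We find two axes separated by at least $c/\sqrt N$ whose overlap is at least $1/4$.

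Let $|\mathbf w\rangle$ be the state fully polarized along $\mathbf w$. It lies in the same irreducible multiplet as the Dicke state. For uniform $\mathbf u$ and $\mathbf w$, Schur's lemma gives

$$\mathbb E_{\mathbf u}|\psi_{\mathbf u}\rangle\langle\psi_{\mathbf u}|=\mathbb E_{\mathbf w}|\mathbf w\rangle\langle\mathbf w|.$$

Hence, for any rotation $S$ and any function with $|\chi(\mathbf n)|\le1$,

$$\mathbb E_{\mathbf u}\sum_{\mathbf n}\left|\langle\mathbf n|V|\psi_{\mathbf u}\rangle\langle\mathbf n|V|\psi_{S\mathbf u}\rangle\right|\ge\left|\mathbb E_{\mathbf w}\langle\mathbf w|V^\dagger\chi V\,U(S)|\mathbf w\rangle\right|. \tag{S8}$$

In $|\mathbf w\rangle$ the counts are multinomial, with probabilities $[3/4-(\mathbf e_k\cdot\mathbf w)^2]/2$. Use coordinates in which $\mathbf e_k=(\pm1,\pm1,1)/2$. Linear combinations of the frequencies then estimate $w_1w_2$, $w_1w_3$ and $w_2w_3$ with errors $O(N^{-1/2})$.

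The pairwise products of these three quantities form the vector $w_1w_2w_3\,\mathbf w$. Excluding a small set where $|w_1w_2w_3|$ is small, we obtain an estimate with $d(\hat{\mathbf w},\mathbf w)\le C/\sqrt N$, with probability at least $0.99$ over $\mathbf w$ and $\mathbf n$.

Let $S$ have rotation vector $\boldsymbol\omega$, and choose $\chi=\cos(N\boldsymbol\omega\cdot\hat{\mathbf w})$. Every spin component has variance at most $N/2$ in $|\mathbf w\rangle$. Thus $U(S)|\mathbf w\rangle$ differs from $e^{-iN\boldsymbol\omega\cdot\mathbf w}|\mathbf w\rangle$ by at most $|\boldsymbol\omega|\sqrt{N/2}$ in norm. The right side of Eq. (S8) is at least

$$\mathbb E_{\mathbf w}\cos^2(N\boldsymbol\omega\cdot\mathbf w)-0.02-C|\boldsymbol\omega|\sqrt N .$$

The first term equals $\frac12+\sin(2N|\boldsymbol\omega|)/(4N|\boldsymbol\omega|)$, which exceeds $0.39$. For $|\boldsymbol\omega|=c/\sqrt N$ with $c$ small, the total is at least $1/3$, whatever the direction of $\boldsymbol\omega$.

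Applying this to $GSG^{-1}$ and averaging over $G$ gives $\mathbb E_{\mathbf u}\Omega(\mathbf u,S\mathbf u)\ge1/3$. Outside two caps of total measure $1/12$, we have $d(\mathbf u,S\mathbf u)\ge c/\sqrt N$. Since $\Omega\le1$, some such pair has $\Omega\ge1/4$.

The two $\nu$-shot densities $P,P'$ of this pair satisfy $\int\min(P,P')\ge\Omega^{2\nu}/2$ by Cauchy-Schwarz. The squared distances from any estimate to the two axes sum to at least $d^2/2$. One of the two risks is therefore at least $d^2\Omega^{2\nu}/8$, which proves Eq. (4).

### E. Quantum limits of joint estimation

Suppose that the Fisher information matrix for $\kappa$ phases has trace at most $\mathcal F$. Take a smooth prior on a ball of radius $\rho$ about zero, with prior information $C/\rho^2$. The van Trees inequality [19] states that every estimator then obeys

$$\mathbb E|\hat{\boldsymbol\varphi}-\boldsymbol\varphi|^2\ge\frac{\kappa^2}{\mathcal F+C/\rho^2}.$$

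An estimate farther than $3\rho$ from zero can be replaced by zero without increasing its angular error. Within that radius, angular and coordinate distances agree up to a factor $1+O(\rho^2)$. Choosing $\rho=\mathcal F^{-1/4}$ gives

$$\Delta_\kappa^2\ge\frac{\kappa^2}{\mathcal F}\left(1-C\mathcal F^{-1/2}\right). \tag{S9}$$

The generator for $\varphi_i$ is $\sum_jT_{ji}L_j$, where $T=\int_0^1R(s\boldsymbol\varphi)^{-1}ds$ has norm at most 1. A group of $M\le N$ atoms, with any ancilla, thus has a quantum Fisher matrix of trace at most $4\langle\mathbf L^2\rangle\le4M(N+1)$.

Quantum Fisher information is additive and convex, and classical information obeys the chain rule under feedback. We may therefore take $\mathcal F=4\nu N(N+1)$, which proves Eq. (6).

For loss we follow the purification method of Ref. [20]. Loss commutes with the rotation, and rotating the lost atoms does not affect the surviving ones. We may therefore use the generator $\sum_i\zeta_i\ell_i$. Here $\ell_i$ is the single-atom generator, $\zeta_i=1$ for a surviving atom, and $\zeta_i=-\eta/(1-\eta)$ for a lost one.

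The $\zeta_i$ are independent, with mean zero and variance $\eta/(1-\eta)$. The information on each phase is thus at most $4\eta N/(1-\eta)$. By convexity this also covers mixtures of atom numbers with mean $N$. Equation (S9) with $\mathcal F=8\eta N/(1-\eta)$ gives the lower bound $[1-O(N^{-1/2})](1-\eta)/(2\eta N)$ on any fixed cone about $\mathbf z$.

## IV. Influence of atom loss and detection noise

We prove Eq. (8). Constants now depend only on $\alpha_0$ and $\eta_0$, and we may assume that $N$ is large.

The modes $a_x$ and $a_y$ start in squeezed vacua, with $\mathrm{Var}(a+a^\dagger)=e^{-2r}$. The mode $a_z$ is coherent, with $N-2\sinh^2r$ atoms on average. Averaging over the global phase makes the probe a mixture of atom numbers and leaves the counts unchanged.

After rotation and loss, $\langle\mathbf a\rangle=\beta\mathbf u$ with $\beta^2=\eta(N-2\sinh^2r)$. Write $b_k=\beta_k+f_k$, where

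$$\beta_k=\beta\,\mathbf e_k\cdot\mathbf u\ge\beta\left(\frac{\cos\alpha_0}2-\frac{\sin\alpha_0}{\sqrt2}\right)\ge c\sqrt N.$$

The $f_k$ are centered Gaussian modes. They satisfy $\langle f_k^\dagger f_k\rangle\le e^{2r}$, and $X_k=f_k+f_k^\dagger$ has variance at most 1. With counting noise $\xi_k$,

$$\delta_k:=y_k-\beta_k^2=\beta_kX_k+f_k^\dagger f_k+\xi_k.$$

Wick's theorem and the Cauchy-Schwarz inequality give $\langle(f_k^\dagger f_k)^2\rangle\le Ce^{4r}$. Since $e^{2r}$ and $\sigma$ are at most $\sqrt N$, they also give $\mathbb E\,\delta_k^{2j}\le C_jN^j$ for each fixed $j$.

For every real $y_k$,

$$\left|\sqrt{\max(y_k,0)}-\beta_k-\frac{\delta_k}{2\beta_k}\right|\le\frac{\delta_k^2}{2\beta_k^3}. \tag{S10}$$

For $y_k\ge0$, this holds because the left side equals $(\sqrt{y_k}-\beta_k)^2/(2\beta_k)$. For $y_k<0$, it reduces to $|x-2|\le x^2$ with $x=-\delta_k/\beta_k^2>1$.

Let $\mathbf Y$ be the sum in Eq. (7). The identities of Sec. I B and Eq. (S10) give

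$$\mathbf Y=\beta\mathbf u+\frac12\sum_k\mathbf e_kX_k+\mathbf E,\qquad\langle|\mathbf E|^2\rangle^{1/2}\le C\,\frac{e^{2r}+\sigma}{\sqrt N}.$$

Here $\sum_k\mathbf e_kX_k=\mathbf a+\mathbf a^\dagger-2\beta\mathbf u$, so the auxiliary vacuum cancels from the leading noise at every angle in the cone.

Each component of this sum perpendicular to $\mathbf u$ has variance $1-\eta+\eta e^{-2r}$. The triangle inequality for $\langle O^\dagger O\rangle^{1/2}$, which also holds for noncommuting operators, yields

$$\left(\mathbb E|\mathbf Y_\perp|^2\right)^{1/2}\le\sqrt{\frac{1-\eta}2}+\frac{e^{-r}}{\sqrt2}+C\,\frac{e^{2r}+\sigma}{\sqrt N}.$$

The moment bounds and Eq. (S10) also give $\mathbb E|\mathbf u\cdot\mathbf Y-\beta|^{12}\le C$. By Markov's inequality, $\mathbf u\cdot\mathbf Y\ge\beta(1-N^{-1/3})$ except with probability at most $CN^{-2}$. The exceptional event adds at most $C/N$ to the root mean squared error. Outside it,

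$$d(\hat{\mathbf u},\mathbf u)\le\frac{|\mathbf Y_\perp|}{\beta(1-N^{-1/3})}.$$

Substituting $e^{2r}=N^{1/3}$ and $\beta^2=\eta N[1-O(N^{-2/3})]$ proves Eq. (8).
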